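\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Three-fold sumsets in dense sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_t(\delta,n)$ be the largest $s$ such that every subset of $[n]$ of density at least $\delta$ contains a sumset $A_1+\dots+A_t$ in which each summand has at least $s$ elements. Kra, Moreira, Richter and Robertson conjectured that $\phi_2(\delta,n)$ has order $\log n$. This is now a theorem, and random sets are extremal up to a constant factor.

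We show that both statements fail as soon as there are three summands. There is a $c>0$ such that for every fixed $t\ge3$ and $0<\delta<1$, and all large $n$,
$$\phi_t(\delta,n)\le \exp\left(-c\,\lfloor\log_2(t-1)\rfloor\,\frac{\sqrt{\log\log n}}{\log\log\log n}\right)\log n .$$
The best previous upper bound was $O(\log n)$. Our sets contain all but $o(n)$ elements of $[n]$.

We also construct subsets of $[n]$ of density $1-o(1)$ in which every sumset $A+B$ with $|A|=|B|\le\log n$ and $|A+B|=O(|A|)$ has size at most $\exp(O(\sqrt{\log\log n}))$.
\end{abstract}

\maketitle

\section{Introduction}

A $t$--fold sumset in the integers is a set of the form
$$A_1+\dots+A_t=\{a_1+\dots+a_t: a_i\in A_i \text{ for } 1\le i\le t\}.$$
The sets $A_i\subset\Z$ are its \emph{summands}. Erd\H{o}s conjectured that every set of positive upper density contains a sum of two infinite sets. This was proved by Moreira, Richter and Robertson~\cite{MRR}, and it remains true for any number of summands.

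\begin{theorem}[Kra--Moreira--Richter--Robertson \cite{KMRR1}, 2024]
Let $t\ge2$ be an integer. Every set of positive integers of positive upper density contains a $t$--fold sumset whose summands are all infinite.
\end{theorem}

We study the finite version of this theorem.

\begin{defn}
For $t\ge2$ and $0<\delta<1$, let $\phi_t(\delta,n)$ be the largest $s$ such that every $S\subseteq[n]$ with $|S|\ge\delta n$ contains a $t$--fold sumset whose summands all have size at least $s$.
\end{defn}

Kra, Moreira, Richter and Robertson~\cite[Conjecture 4.10]{KMRR2} conjectured that, for fixed $\delta$,
\begin{equation}\label{eq:two}
\phi_2(\delta,n)=\Theta(\log n).
\end{equation}
Hern\'andez and Hetzel~\cite{HH} proved the lower bound, and more generally that $\phi_t(\delta,n)=\Omega((\log n)^{1/(t-1)})$. Dahia, Marciano and Souza~\cite{DMS} completed the proof of \eqref{eq:two}. Using a random set of density $\delta$, they showed that
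$$\phi_2(\delta,n)\le(3+o(1))\frac{\log n}{\log(1/\delta)}.$$
A $t$--fold sumset contains a translate of the sum of any two of its summands. So for fixed $t\ge3$ these results give
\begin{equation}\label{eq:known}
\Omega\left((\log n)^{1/(t-1)}\right)\le\phi_t(\delta,n)\le O(\log n),
\end{equation}
and they leave open whether \eqref{eq:two} extends to more summands.

A uniformly random set cannot improve the upper bound in \eqref{eq:known}. With high probability it contains an arithmetic progression (AP) of length $\Omega(\log n)$, and hence a sum of $t$ APs of length $\Omega(\log n)$. Nor can an argument that applies to all abelian groups. The usual proof of the cube lemma finds an affine subspace with $\Omega(m)$ points in every dense subset of $\mathbb F_2^m$, and for every $t$ this is a $t$--fold sumset with summands of size $\Omega(m)$.

Our main result is that, in the integers, \eqref{eq:two} does not extend to any $t\ge3$.

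\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Fix $t\ge3$, let $n$ be sufficiently large, and put
$$\epsilon=\exp\left(-c\,\frac{\sqrt{\log\log n}}{\log\log\log n}\right).$$
Then there is a set $S\subseteq[n]$ with $|S|\ge(1-\epsilon)n$ that contains no $t$--fold sumset whose summands all have size at least $\epsilon^{\lfloor\log_2(t-1)\rfloor}\log n$.
\end{theorem}

In particular, for all fixed $t\ge 3$ and $0<\delta<1$,
\begin{itemize}
\item[(i)] $\phi_t(\delta,n)=o(\log n)$, and the saving exceeds every power of $\log\log n$,
\item[(ii)] random sets are not extremal for $\phi_t(\delta,n)$, even up to a constant factor.
\end{itemize}
We do not determine the order of $\phi_t(\delta,n)$. For instance, Theorem~\ref{main} does not decide whether $\phi_3(\delta,n)=(\log n)^{1-o(1)}$.

Here is the plan of the proof when $t=3$. If each of $A_1+A_2$, $A_1+A_3$ and $A_2+A_3$ is much larger than $\log n$, then a random set is unlikely to contain $A_1+A_2+A_3$, even after a union bound. Otherwise two of the summands have a small sum, and a Freiman type theorem (see Theorem~\ref{thm:freiman}) shows that this sum meets a long AP in many points. We therefore intersect a random set with a set designed to avoid such parts of APs. The device of pairing a random coloring with an AP--avoiding one, and using an inverse theorem to divide the work between them, was used for Hilbert cubes by Balogh, Lavrov, Shakan and Wagner~\cite{BLSW}.

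The second of our two sets has the following property, which concerns only two summands.

\begin{theorem}\label{thm:doubling}
There is an absolute constant $C\ge1$ such that for all large $n$ there is a set $S\subseteq[n]$ with
$$|S|\ge\left(1-\exp\left(-\tfrac12\sqrt{\log\log n}\right)\right)n$$
for which the following holds. If $A+B\subseteq S$, where $|A|=|B|=s\le\log n$, and $|A+B|\le Ks$ for some $K\ge3$, then
$$\log s\le C\sqrt{\log\log n}\cdot\log K\log\log K .$$
\end{theorem}

For bounded $K$ this forces $s=(\log n)^{o(1)}$, whereas a random set allows $s=\Omega(\log n)$.

There has been much recent progress on the related problem of avoiding APs in colorings. Fox and Hunter~\cite{FH} showed that three-color van der Waerden numbers grow superexponentially, and a preprint of OpenAI~\cite{OA} gives two-colorings of $[n]$ with no monochromatic $k$--term AP for $n=k^{\Omega(k)}$. In these results $k=(\log n)^{1-o(1)}$. For Theorem~\ref{thm:doubling} we must handle APs of length $(\log n)^{o(1)}$, and sparse subsets of them, so we give a self-contained construction in Section~\ref{sec:construction}.

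\section{Set-up and the random set}

Logarithms are natural unless a base is shown. We write $hE$ for the sum of $h$ copies of a set $E$, and $d\cdot E=\{dx:x\in E\}$. We use Pl\"unnecke's inequality (see \cite[Section 6.5]{TV}) in the following form. For finite nonempty subsets $Y$ and $E$ of an abelian group and every $h\ge1$,
\begin{equation}\label{eq:plunnecke}
|hE|\le\left(\frac{|Y+E|}{|Y|}\right)^h|Y|.
\end{equation}

\begin{proof}[Proof idea]
The set in Theorem~\ref{main} is $S_1\cap S_2$, where
\begin{itemize}
\item $S_1$ is the set from Theorem~\ref{thm:doubling},
\item $S_2$ is obtained by deleting each element of $[n]$ independently with probability $\epsilon/4$.
\end{itemize}
Suppose that a $t$--fold sumset with large summands lies in $S_1$. We will see that any $t-1$ of its summands have a sum of size at least $\epsilon^{-2}\log n$. There are so few sumsets with this property that $S_2$ contains none of them.
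\end{proof}

\begin{defn}
A $t$--fold sumset is \emph{$(s,u)$--expanding} if it can be written as $A_1+\dots+A_t$ so that every $A_i$ has size $s$, and any $t-1$ of the $A_i$ have a sum of size at least $u$.
\end{defn}

We count expanding sumsets according to the linear relations that they satisfy. This method is due to Green~\cite{Gr05}, and it was applied to two different summands in~\cite{DMS}.

\begin{lemma}\label{lem:count}
Let $t\ge3$, $3\le s\le\log n$ and $m\ge u>0$. The number of $(s,u)$--expanding $t$--fold sumsets of size $m$ in $[n]$ is at most
$$\exp\left(\frac{10t^2m\log s\log n}{u}\right).$$
\end{lemma}

\begin{proof}
Let $A_1+\dots+A_t$ be such a sumset. By translating the summands without changing their sum, we may assume that they all lie in $\{0,1,\dots,n\}$. List the elements of $A_i$ as $a_{i,1},\dots,a_{i,s}$, and view $a=(a_{i,j})$ as a point of $\R^{ts}$. Among the $s^{2t}$ equations
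$$x_{1,j_1}+\dots+x_{t,j_t}=x_{1,j'_1}+\dots+x_{t,j'_t},$$
take all those that $a$ satisfies. Let $W\subseteq\R^{ts}$ be their solution space, and let $r=\dim W$. Since $W$ is cut out by a list of $ts$ of the equations, there are at most $s^{2t^2s}$ possibilities for $W$. Given $W$, some $r$ coordinates determine the rest, so there are at most $(n+1)^r$ possibilities for $a$.

We now bound $r$. Let $\tilde A_i\subset W^*$ consist of the restrictions to $W$ of the coordinate functions $x_{i,1},\dots,x_{i,s}$. By the definition of $W$, evaluation at $a$ is a bijection from $\tilde A_1+\dots+\tilde A_t$ to $A_1+\dots+A_t$. The sets $\tilde A_i$ together span $W^*$. So one of them, say $\tilde A_t$, contains a linearly independent set $E$ with $|E|\ge r/t$.

Put $Y=\tilde A_1+\dots+\tilde A_{t-1}$. Evaluation at $a$ maps $Y$ onto $A_1+\dots+A_{t-1}$, so $u\le|Y|\le s^t$. Also $|Y+E|\le m$. Take $h=\lceil t\log s\rceil\le2t\log s$, so that $|Y|\le e^h$. By linear independence and \eqref{eq:plunnecke},
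$$\left(\frac{|E|}{h}\right)^h\le\binom{|E|+h-1}{h}=|hE|\le\left(\frac{em}{u}\right)^h.$$
Hence $r\le t|E|\le 6t^2m(\log s)/u$. The logarithm of the number of sumsets is therefore at most
$$2t^2s\log s+\frac{6t^2m\log s}{u}\log(n+1).$$
The lemma follows, because $s\le\log n$ and $m\ge u$.
\end{proof}

\begin{corollary}\label{cor:random}
Let $t\ge3$, $3\le s\le\log n$ and $0<\rho<1$, and suppose that
\begin{equation}\label{eq:random}
\rho u\ge20t^2\log s\log n.
\end{equation}
Then some $S_2\subseteq[n]$ with $|S_2|\ge(1-2\rho)n$ contains no $(s,u)$--expanding $t$--fold sumset.
\end{corollary}

\begin{proof}
Delete each element of $[n]$ independently with probability $\rho$. A given set of size $m$ survives with probability at most $e^{-\rho m}$, and an $(s,u)$--expanding sumset has size at least $u$. By Lemma~\ref{lem:count} and \eqref{eq:random}, the probability that one of them survives is at most
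$$\sum_{u\le m\le n}e^{\rho m/2-\rho m}\le ne^{-\rho u/2}<\frac12.$$
By Markov's inequality, more than $2\rho n$ elements are deleted with probability at most $1/2$.
\end{proof}

\section{The progression--avoiding set}

We turn to sumsets $A+B$ that are not much larger than $A$ and $B$. We first show that such a set contains an affine copy of $U+V$, where $U$ and $V$ are fairly dense subsets of an interval. We then pass to a subset of $U+V$ that belongs to a small fixed family. Theorem~\ref{thm:doubling} follows once all affine copies of the members of this family can be avoided.

\subsection{Results concerning sets of small doubling}

\begin{defn}
A \emph{convex progression of dimension $r$} in $\Z$ is a set $P=\psi(\Gamma\cap\Z^r)$, where $\Gamma\subset\R^r$ is a convex body with $\Gamma=-\Gamma$ and $\psi:\Z^r\to\Z$ is a homomorphism.
\end{defn}

\begin{theorem}[Raghavan, Theorem 1.4 in \cite{Ra}, for the group $\Z$]\label{thm:freiman}
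There is a function $f(K)=O(\log(3K)\log\log(3K))$ such that every finite nonempty $A\subset\Z$ with $|A+A|\le K|A|$ is covered by at most $e^{f(K)}$ translates of a convex progression of dimension at most $f(K)$ and size at most $e^{f(K)}|A|$.
\end{theorem}

The earlier bound $f(K)=O(\log^{3+o(1)}(2K))$ of Sanders and Konyagin (see \cite{Sa}) can be used in its place. It gives Theorem~\ref{main} with $\log(1/\epsilon)=(\log\log n)^{1/6-o(1)}$, which is still enough for (i) and (ii).

\begin{lemma}\label{lem:ap}
There is an absolute constant $C_1\ge1$ such that the following holds for all large integers $k$. Let $A,B\subset\Z$ satisfy $|A|=|B|=s$ and $|A+B|\le Ks$, where $K\ge3$. Put $\gamma=C_1\log K\log\log K$, and suppose that
$$\gamma\le\frac{\log k}{100}\qquad\text{and}\qquad s\ge k^{2\gamma}.$$
Then $A+B$ contains a set $x+d\cdot(U+V)$, where $x$ and $d\ge1$ are integers and $U,V\subseteq[\lfloor k/2\rfloor]$ both have size at least $k^{0.9}$.
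\end{lemma}

\begin{proof}
Some $z\in A+B$ has at least $s/K$ representations. The set $A_0=A\cap(z-B)$ then satisfies
$$|A_0|\ge s/K\qquad\text{and}\qquad z+A_0-A_0\subseteq A+B.$$
By \eqref{eq:plunnecke}, $|A_0+A_0|\le|A+A|\le K^2s\le K^3|A_0|$. Choose $C_1$ so that $\gamma\ge\max\{f(K^3),\log K\}$ for every $K\ge3$. By Theorem~\ref{thm:freiman}, $A_0$ is covered by at most $e^\gamma$ translates of a convex progression $P=\psi(\Gamma\cap\Z^r)$ with $r\le\gamma$ and $|P|\le e^\gamma|A_0|$. In particular,
$$|P|\ge e^{-\gamma}|A_0|\ge e^{-2\gamma}s\ge(k/e)^{2\gamma}>(4k+1)^r.$$

By the usual volume argument, $\Gamma$ is covered by at most $(2m+1)^r$ translates of $\frac1m\cdot\Gamma$, for every $m\ge1$. Taking $m=2k$, we find two points of $\Z^r$ that lie in the same translate of $\frac1{2k}\cdot\Gamma$ and have different images under $\psi$. Their difference, taken in the right order, is a point $v\in(\frac1k\cdot\Gamma)\cap\Z^r$ with $d:=\psi(v)\ge1$.

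Taking $m=4$ shows that $2\cdot\Gamma$ is covered by at most $9^r$ translates of $\frac12\cdot\Gamma$. Two lattice points in one of these translates differ by a point of $\Gamma\cap\Z^r$. So $P'=\psi((2\cdot\Gamma)\cap\Z^r)$ has size at most $9^r|P|$.

Let $\ell=\lfloor k/2\rfloor$ and $Y=A_0-d\cdot[\ell]$. Since $P-d\cdot[\ell]\subseteq P'$, we have $|Y|\le e^\gamma9^r|P|\le e^{5\gamma}|A_0|$. On the other hand,
$$\sum_{y\in Y}|A_0\cap(y+d\cdot[\ell])|=\ell|A_0|.$$
So for some $y$ the set $U=\{i\in[\ell]:y+di\in A_0\}$ has size at least $\ell e^{-5\gamma}\ge\ell k^{-0.05}\ge k^{0.9}$. Let $V=\ell+1-U\subseteq[\ell]$. Then
\[
z-d(\ell+1)+d\cdot(U+V)=z+d\cdot(U-U)\subseteq z+A_0-A_0\subseteq A+B.\qedhere
\]
\end{proof}

There are too many sets $U+V$ for a union bound, so we replace $U$ and $V$ by subsets of about the square root of their size. Much sharper statements of this kind appear in \cite{BLT,CDM}, and are used for the same purpose in \cite{DMS}. A greedy argument is enough here.

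\begin{lemma}\label{lem:family}
For all large $k$ there is a family $\mathcal X$ of at most $\exp(k^{0.46})$ subsets of $[k]$, each of size at least $\frac12k^{0.9}$, with the following property. If $U,V\subseteq[\lfloor k/2\rfloor]$ both have size at least $k^{0.9}$, then $U+V$ contains a member of $\mathcal X$.
\end{lemma}

\begin{proof}
Let $w=\lceil k^{0.45}\rceil$. Let $\mathcal X$ consist of all sets $U'+V'$ of size at least $\frac12k^{0.9}$, where $U',V'\subseteq[\lfloor k/2\rfloor]$ have size at most $w$. Then $|\mathcal X|\le k^{2w}\le\exp(k^{0.46})$.

Given $U$ and $V$, take any $U'\subseteq U$ of size $w$, and build $V'\subseteq V$ one element at a time. As long as $|U'+V'|<\frac12k^{0.9}$, we have
$$\sum_{v\in V}|(U'+v)\cap(U'+V')|\le w|U'+V'|\le\frac w2|V|.$$
So adding a suitable $v\in V$ to $V'$ enlarges $U'+V'$ by at least $w/2$. After at most $w$ steps, $U'+V'$ belongs to $\mathcal X$.
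\end{proof}

\subsection{Completing the proofs of Theorems~\ref{main} and~\ref{thm:doubling}}

The remaining ingredient is the following lemma. Its proof is deferred to Section~\ref{sec:construction}.

\begin{lemma}\label{lem:avoid}
Let $k$ be a sufficiently large integer, and let $\mathcal X$ be a family of at most $\exp(k^{0.46})$ subsets of $[k]$, each of size at least $\frac12k^{0.9}$. If
$$\log n\le\exp\left(10^{-4}(\log k)^2\right),$$
then some $S\subseteq[n]$ with $|S|\ge(1-k^{-1/200})n$ contains no set $x+d\cdot X$, where $X\in\mathcal X$ and $x$ and $d\ge1$ are integers.
\end{lemma}

For the rest of this section we write $\Lambda=\sqrt{\log\log n}$.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Let $k=\lceil e^{100\Lambda}\rceil$, so that $100\Lambda\le\log k\le101\Lambda$. Apply Lemma~\ref{lem:avoid} to the family from Lemma~\ref{lem:family}. The resulting set $S$ has size at least $(1-e^{-\Lambda/2})n$.

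Let $A,B,s,K$ be as in the theorem, and let $\gamma=C_1\log K\log\log K$. Suppose that $\log s>202\gamma\Lambda$. Then $s>k^{2\gamma}$. Since $\log s\le\Lambda^2$, we also have $\gamma<\Lambda/202\le(\log k)/100$. By Lemmas~\ref{lem:ap} and~\ref{lem:family}, $A+B$ contains a set $x+d\cdot X$ with $X\in\mathcal X$ and $d\ge1$. This contradicts the choice of $S$, so the theorem holds with $C=202C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ and $S_1$ be the constant and the set from Theorem~\ref{thm:doubling}. Put $c=1/(3C)$ and $K=\epsilon^{-3}$. Then $\log K=\Lambda/(2C\log\Lambda)$, so $K\ge3$ and
$$C\Lambda\log K\log\log K\le\Lambda^2/2.$$
By Theorem~\ref{thm:doubling}, whenever a translate of $A+B$ lies in $S_1$,
\begin{equation}\label{eq:growth}
\sqrt{\log n}<|A|=|B|\le\log n\quad\Longrightarrow\quad|A+B|>K|A|.
\end{equation}

Let
$$q=\lfloor\log_2(t-1)\rfloor\ge1,\qquad s=\lceil\epsilon^q\log n\rceil,\qquad u=\epsilon^{-2}\log n,\qquad\rho=\epsilon/4.$$
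For large $n$ we have $\sqrt{\log n}<s\le\log n$. Condition \eqref{eq:random} holds, because $1/\epsilon$ grows faster than $\log\log n$. Take $S_2$ from Corollary~\ref{cor:random}, and let $S=S_1\cap S_2$. As $e^{-\Lambda/2}\le\epsilon/2$, we have $|S|\ge(1-\epsilon)n$.

Suppose that $A_1+\dots+A_t\subseteq S$, with every summand of size at least $\epsilon^q\log n$. Passing to subsets, we may assume that every summand has size $s$. We claim that, for $0\le i\le q$, the sum of any $2^i$ of the summands has size at least
$$\min\{K^is,\ K\lfloor\log n\rfloor\}.$$
This is clear for $i=0$. Suppose that it holds for some $i<q$, and split $2^{i+1}$ of the summands into two equal groups. The sum of each group has a subset of size exactly $s'=\min\{\lceil K^is\rceil,\lfloor\log n\rfloor\}$. A translate of the sum of these two subsets lies in $S_1$. By \eqref{eq:growth}, that sum has more than $Ks'$ elements, which proves the claim for $i+1$.

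Now $2^q\le t-1$, and both $K^qs$ and $K\lfloor\log n\rfloor$ are at least $u$. Hence $A_1+\dots+A_t$ is $(s,u)$--expanding, contrary to the choice of $S_2$.
\end{proof}

\section{Dense sets avoiding prescribed subsets of progressions}\label{sec:construction}

In this section we prove Lemma~\ref{lem:avoid}. As in the constructions of Behrend~\cite{Be} and Rankin~\cite{Rk}, we repeatedly replace an integer by the sum of the squares of its ``digits,'' which for us are its residues modulo several primes. Each step makes the integer much smaller. If no residue wraps around along an AP, then each step also turns a nonconstant polynomial on that AP into another one.

Behrend and Rankin prevent wrapping by restricting every digit to a short interval, which leaves a very sparse set. We instead cut a torus into cells and delete a small random collection of them. Random constructions on a torus, and the use of a dilation to clear small denominators, belong to the recent work on van der Waerden numbers; see \cite{Gr22,FH,OA}. We use cells of two sizes. The coarse cells show that the denominators which occur divide a fixed integer $\lambda$, and the fine cells provide enough precision to multiply by $\lambda$.

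Throughout, $k$ is large, $\{z\}$ is the fractional part of $z$, and
$$D=\lfloor k^{0.01}\rfloor,\quad M=3D,\quad J=\lfloor\log_2D\rfloor,\quad H=\lceil k^{0.62}\rceil,\quad\lambda=H!,\quad Q_1=k^{3D^2},\quad Q_2=\lambda Q_1.$$

\begin{defn}
For a positive integer $Q$, the \emph{$Q$--label} of $z\in\R^M$ is
$$\big(\lfloor Q\{z_1\}\rfloor,\dots,\lfloor Q\{z_M\}\rfloor\big)\in\{0,\dots,Q-1\}^M.$$
We call $Q_1$--labels \emph{coarse} and $Q_2$--labels \emph{fine}.
\end{defn}

The first lemma allows a union bound over all polynomial maps. Its size does not depend on $n$.

\begin{lemma}\label{lem:patterns}
As $F:\R\to\R^M$ ranges over all polynomial maps of degree at most $D$, the sequence of $Q$--labels of $F(1),\dots,F(k)$ takes at most $(k^{D+3}Q)^{M(D+1)}$ values.
\end{lemma}

\begin{proof}
It is enough to treat one coordinate $g$ of $F$. Subtracting integers from the coefficients of $g$ does not change the labels, so we may assume that all coefficients lie in $[0,1)$. Then $0\le g(v)<(D+1)k^D$ for $v\in[k]$. The labels are determined by the signs (positive, negative or zero) of
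$$Qg(v)-m,\qquad v\in[k],\quad m\in\Z,\quad 0\le m<Q(D+1)k^D.$$
These are $N=Q(D+1)k^{D+1}$ affine functions of the $D+1$ coefficients. An arrangement of $N$ hyperplanes in $\R^{D+1}$ has at most $\sum_{i\le D+1}2^i\binom Ni\le(2N+1)^{D+1}$ faces, and $2N+1\le k^{D+3}Q$.
\end{proof}

The second lemma combines the two sizes of cell.

\begin{lemma}\label{lem:rigid}
Let $g$ be a real polynomial of degree at most $\Delta$, where $1\le\Delta\le D$. Suppose that $[k]$ contains
\begin{enumerate}
\item points $v_0<\dots<v_\Delta$ with $v_\Delta-v_0\le H$, such that all $\{g(v_i)\}$ lie in an interval of length $1/Q_1$,
\item points $w_0<\dots<w_\Delta$ such that all $\{g(w_i)\}$ lie in an interval of length $1/Q_2$.
\end{enumerate}
Then there is a real polynomial $h$ of degree at most $\Delta$ such that $|h|\le k^{-2}$ on $[k]$, and $\lambda g-h$ is constant modulo $1$ on $[k]$.
\end{lemma}

\begin{proof}
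Let $a$ and $b$ be the polynomials of degree at most $\Delta$ with $a(v_i)=\lfloor g(v_i)\rfloor$ and $b(w_i)=\lfloor g(w_i)\rfloor$ for all $i$. Put
$$g_1=g-a-\{g(v_0)\},\qquad g_2=g-b-\{g(w_0)\},\qquad\eta=\frac{(D+1)k^D}{Q_1}.$$
We have $|g_1(v_i)|\le1/Q_1$ and $|g_2(w_i)|\le1/Q_2$. For either set of nodes, the Lagrange basis polynomials have absolute value at most $k^D$ on $[k]$. Therefore
\begin{equation}\label{eq:small}
|g_1|\le\eta\quad\text{and}\quad|g_2|\le\eta/\lambda\quad\text{on }[k].
\end{equation}

The denominator $\prod_{l\ne i}|v_i-v_l|$ in Lagrange's formula for $a$ divides $(v_i-v_0)!\,(v_\Delta-v_i)!$, which divides $H!$. So $\lambda a$ takes integer values on $[k]$. Moreover, every denominator in Lagrange's formulas for $a$ and $b$ divides
$$\mu=\prod_{i<l}(v_l-v_i)(w_l-w_i)\le k^{D(D+1)}.$$
So $\mu(b-a)$ also takes integer values on $[k]$.

The polynomials $g_1-g_2$ and $b-a$ differ by a constant. Thus, for $v\in[k]$, the number
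$$\mu\big((g_1-g_2)(v)-(g_1-g_2)(1)\big)$$
is an integer. By \eqref{eq:small} its absolute value is at most $4\mu\eta\le4(D+1)k^{2D-2D^2}<1$, so it is zero. Hence $g_1-g_2$ is constant on $[k]$.

Take $h=\lambda g_2$. Then $|h|\le\eta\le k^{-2}$ on $[k]$, and
$$\lambda g-h=\lambda a+\lambda\{g(v_0)\}+\lambda(g_1-g_2)$$
is constant modulo $1$ on $[k]$.
\end{proof}

We can now build the set.

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
For $1\le j\le J$, let $b_j=k^{D^{J-j}}$ and choose distinct primes $p_{j,1},\dots,p_{j,M}$ in $(b_j,2b_j]$. There are enough of them, since $b_j\ge k$. All these primes exceed $H$, so none divides $\lambda$. Choose independent uniformly random residues $\sigma_{j,i}$ modulo $p_{j,i}$.

For $x\in[n]$ put $y_1(x)=x$. Given $y_j(x)$, define $r_{j,i}(x)\in\{0,\dots,p_{j,i}-1\}$ and $y_{j+1}(x)$ by
$$r_{j,i}(x)\equiv\lambda y_j(x)+\sigma_{j,i}\pmod{p_{j,i}},\qquad y_{j+1}(x)=\sum_{i=1}^Mr_{j,i}(x)^2.$$
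For all $1\le j\le J$ we have
\begin{equation}\label{eq:range}
0\le y_j(x)<b_j^M<p_{j,1}\cdots p_{j,M}.
\end{equation}
Indeed, for large $k$ we have $J\log D\ge1.4(\log D)^2\ge10^{-4}(\log k)^2$, so $\log n\le D^J$ and $n<k^{3D^J}=b_1^M$. For $j<J$ we have $y_{j+1}(x)\le4Mb_j^2<b_j^3=b_{j+1}^M$.

At each level $j\in[J]$, mark each coarse label and each fine label with probability $k^{-0.01}$. These choices are independent of each other and of the $\sigma_{j,i}$. Let $S$ be the set of all $x\in[n]$ such that, for every $j\in[J]$,
\begin{itemize}
\item[(a)] neither the coarse nor the fine label of $\big(y_j(x)/p_{j,1},\dots,y_j(x)/p_{j,M}\big)$ is marked at level $j$,
\item[(b)] $1/k\le r_{j,i}(x)/p_{j,i}\le1-1/k$ for every $i\in[M]$.
\end{itemize}

\emph{Fixing the random choices.} For given $x$ and $j$, condition (a) fails with probability at most $2k^{-0.01}$. The value $y_j(x)$ depends only on the shifts at earlier levels, so each $r_{j,i}(x)$ is uniformly distributed. Hence (b) fails with probability at most $3M/k$. Since $J=O(\log k)$, Markov's inequality shows that $|S|\ge(1-k^{-1/200})n$ with probability $1-o(1)$ as $k\to\infty$.

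We claim that the following also holds with probability $1-o(1)$.
\begin{itemize}
\item[($*$)] Let $j\in[J]$ and $X\in\mathcal X$, and let $F:\R\to\R^M$ be a polynomial map of degree at most $D$. If no point of $F(X)$ has a label marked at level $j$, then the points of $F(X)$ have fewer than $k^{0.5}$ distinct coarse labels and fewer than $k^{0.7}$ distinct fine labels.
\end{itemize}
We have $M(D+1)\le6k^{0.02}$, $\log(k^{D+3}Q_1)\le k^{0.03}$ and $\log(k^{D+3}Q_2)\le k^{0.63}$. By Lemma~\ref{lem:patterns}, there are at most $\exp(6k^{0.05})$ sequences of coarse labels and at most $\exp(6k^{0.65})$ sequences of fine labels to consider. A given set of $m$ labels is entirely unmarked at level $j$ with probability at most $\exp(-k^{-0.01}m)$. So ($*$) fails with probability at most
$$J\exp(k^{0.46})\left(\exp(6k^{0.05}-k^{0.49})+\exp(6k^{0.65}-k^{0.69})\right)=o(1).$$
Fix an outcome in which ($*$) holds and $|S|\ge(1-k^{-1/200})n$.

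\emph{Excluding the forbidden sets.} Suppose that $x+d\cdot X\subseteq S$, where $X\in\mathcal X$ and $d\ge1$. We show by induction that for each $j\in[J]$ there is a nonconstant real polynomial $G_j$ of degree at most $2^{j-1}$ such that
\begin{equation}\label{eq:poly}
y_j(x+dv)=G_j(v)\qquad\text{for all }v\in X.
\end{equation}
For $j=1$, take $G_1(v)=x+dv$. Suppose that $G_j$ has been found for some $j\le J$. Write $\Delta=2^{j-1}\le D$, $p_i=p_{j,i}$ and $r_i(v)=r_{j,i}(x+dv)$.

By (a) and \eqref{eq:poly}, we may apply ($*$) to $F=(G_j/p_1,\dots,G_j/p_M)$. Since $|X|\ge\frac12k^{0.9}$, there are at least $\frac12k^{0.4}$ values $v\in X$ for which $F(v)$ has the same coarse label. The set $[k]$ is covered by at most $2k^{0.38}$ intervals of $H$ consecutive integers. One of these intervals therefore contains at least $\frac14k^{0.02}>D$ of those values. Likewise, there are at least $\frac12k^{0.2}>D$ values $v\in X$ for which $F(v)$ has the same fine label. So Lemma~\ref{lem:rigid} applies to each coordinate $G_j/p_i$. Let $h_i$ be the polynomial that it provides.

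Fix $v_*\in X$. By the definition of $r_i$ and the choice of $h_i$, the number
$$\frac{r_i(v)-r_i(v_*)}{p_i}-\big(h_i(v)-h_i(v_*)\big)$$
is an integer for every $v\in X$. By (b), its absolute value is at most $1-2/k+2/k^2<1$. It is therefore zero, and so
\begin{equation}\label{eq:digits}
r_i(v)=R_i(v):=r_i(v_*)+p_i\big(h_i(v)-h_i(v_*)\big)\qquad\text{for all }v\in X.
\end{equation}
Here $R_i$ is a real polynomial of degree at most $\Delta$.

Since $G_j$ is nonconstant and $|X|>D$, it takes two different values on $X$. By \eqref{eq:range} and \eqref{eq:poly}, these values are integers that are incongruent modulo some $p_i$. As $p_i$ does not divide $\lambda$, the corresponding function $r_i$ is nonconstant on $X$.

If $j<J$, put $G_{j+1}=\sum_iR_i^2$. The leading coefficients of squares of real polynomials cannot cancel. So $G_{j+1}$ has degree $2\max_i\deg R_i$, which lies between $2$ and $2^j$. By \eqref{eq:digits} it satisfies \eqref{eq:poly} at level $j+1$, and this completes the induction.

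Finally, consider $j=J$. Here $p_i\le2b_J=2k$, so \eqref{eq:digits} gives $|r_i(v)-r_i(v_*)|\le4/k<1$ for all $i$ and all $v\in X$. Thus every $r_i$ is constant on $X$, although we have just seen that one of them is not. This contradiction proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSW} J. Balogh, M. Lavrov, G. Shakan and A. Zs. Wagner, \emph{Monochromatic Hilbert cubes and arithmetic progressions}, arXiv:1805.08938 (2018).

\bibitem{Be} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

\bibitem{BLT} B. Bollob\'as, I. Leader and M. Tiba, \emph{Large sumsets from medium-sized subsets}, preprint (2022).

\bibitem{CDM} M. Campos, G. Dahia and J. P. Marciano, \emph{On the independence number of sparser random Cayley graphs}, J. London Math. Soc. 110 (2024).

\bibitem{DMS} G. Dahia, J. P. Marciano and V. Souza, \emph{Dense sets without large sumsets}, arXiv:2607.15269 (2026).

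\bibitem{FH} J. Fox and Z. Hunter, \emph{Three-color van der Waerden numbers grow super-exponentially}, arXiv:2606.02541 (2026).

\bibitem{Gr05} B. Green, \emph{Counting sets with small sumset, and the clique number of random Cayley graphs}, Combinatorica 25 (2005), 307--326.

\bibitem{Gr22} B. Green, \emph{New lower bounds for van der Waerden numbers}, Forum Math. Pi 10 (2022), e18.

\bibitem{HH} F. Hern\'andez and L. Hetzel, \emph{On growth rates of infinite and finite sumsets}, arXiv:2606.07310 (2026).

\bibitem{KMRR1} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{Infinite sumsets in sets with positive density}, J. Amer. Math. Soc. 37 (2024), 637--682.

\bibitem{KMRR2} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, Bull. Amer. Math. Soc. 62 (2025).

\bibitem{MRR} J. Moreira, F. K. Richter and D. Robertson, \emph{A proof of a sumset conjecture of Erd\H{o}s}, Ann. of Math. 189 (2019), 605--652.

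\bibitem{OA} OpenAI, \emph{Quantitative superexponential bounds for van der Waerden numbers}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Ra} R. Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv:2512.11217 (2025).

\bibitem{Rk} R. A. Rankin, \emph{Sets of integers containing not more than a given number of terms in arithmetical progression}, Proc. Roy. Soc. Edinburgh Sect. A 65 (1960/61), 332--344.

\bibitem{Sa} T. Sanders, \emph{The structure theory of set addition revisited}, Bull. Amer. Math. Soc. 50 (2013), 93--127.

\bibitem{TV} T. Tao and V. H. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
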